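# A short proof of the Kamińska–Kubiak theorem on the Daugavet property in Musielak–Orlicz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamińska and Kubiak determined all Musielak–Orlicz function spaces that have the Daugavet property under the Luxemburg norm or the Orlicz norm. We give a short proof of their theorem in full generality. One argument, based on a scalar convexity lemma and the bounded convergence theorem, handles both norms and all degenerate Musielak–Orlicz functions. A small variation shows that in these spaces the diametral local diameter two property already implies the Daugavet property.

## 1. Introduction

A Banach space has the *Daugavet property* if $\|I+T\|=1+\|T\|$ for every bounded rank-one operator $T$ on it. All spaces are real, and $(\Omega,\Sigma,\mu)$ is a complete, non-atomic, $\sigma$-finite measure space with $\mu(\Omega)>0$.

An *Orlicz function* is a convex, left-continuous function $\varphi:[0,\infty)\to[0,\infty]$, not identically zero, with $\varphi(0)=\varphi(0+)=0$. We extend it to an even function on $\mathbb R$ and put $\varphi(\infty)=\infty$. A *Musielak–Orlicz function* $M(t,s)$ is measurable in $t\in\Omega$ and is an Orlicz function of $s$ for almost every $t$. We discard the exceptional null set. The complementary function
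$$N(t,r)=\sup_{s\ge0}\,\bigl(|r|s-M(t,s)\bigr)$$
is again a Musielak–Orlicz function, and its complementary function is $M$.

Put $\rho(x)=\rho_M(x)=\int_\Omega M(t,x(t))\,d\mu$. The space $L_M$ consists of the measurable $x$ with $\rho_M(\lambda x)<\infty$ for some $\lambda>0$. We write $X=L_M$ for this space with the Luxemburg norm, and $Y=L_N^o$ for $L_N$ with the Orlicz norm. These norms are
$$\|x\|=\inf\{\lambda>0:\rho(x/\lambda)\le1\},\qquad \|g\|^o=\sup\Bigl\{\int_\Omega|yg|\,d\mu:\rho(y)\le1\Bigr\}.$$
Define
$$a(t)=\sup\{s:M(t,s)=0\},\qquad b(t)=\sup\{s:M(t,s)<\infty\},\qquad \Omega_\infty=\{a=b\},$$
$$v(t)=1/b(t),\qquad w(t)=\sup\{r:N(t,r)=0\}.$$
For a weight $\omega$, the space $L_{p,\omega}$ has the norm $\|x\omega\|_p$. Equality of spaces includes equality of norms.

**Theorem 1** (Kamińska–Kubiak [7, Theorem 4.13]). *The following are equivalent.*

(i) *$L_M$ has the Daugavet property.*

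(ii) *$L_M$ equals $L_{1,w}$, or $L_{\infty,v}$, or $L_{\infty,v}(\Omega_\infty)\oplus_\infty L_{1,w}(\Omega\setminus\Omega_\infty)$.*

(iii) *$L_N^o$ equals $L_{\infty,1/w}$, or $L_{1,1/v}$, or $L_{1,1/v}(\Omega_\infty)\oplus_1L_{\infty,1/w}(\Omega\setminus\Omega_\infty)$.*

(iv) *$L_N^o$ has the Daugavet property.*

(v) *Either $\rho(b)\le1$, or $M(t,\cdot)$ is linear on $[0,\infty)$ for almost every $t\notin\Omega_\infty$.*

The statement in [7] consists of (i)–(iv). Condition (v) is implicit in its proof.

### Previous work

Acosta, Kamińska and Mastyło [1, 2] treated Orlicz, Nakano and rearrangement invariant spaces. Kadets, Martín, Merí and Werner [5] treated separable rearrangement invariant spaces.

To our knowledge, the only proof of Theorem 1 in full generality is the original one. It has three main parts.

1. It constructs a uniformly non-$\ell_1^2$ point of $L_M$, which reduces the problem to weighted $L_1\cap L_\infty$ spaces.
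2. It transfers this reduction to $L_N^o$ by the duality between local octahedrality and diameters of weak\* slices.
3. It analyses weighted $L_1\cap L_\infty$ and $L_1+L_\infty$ separately, each in two cases. The latter analysis needs a formula for the dual norm that includes singular functionals.

Kamińska, Lee and Tag [8] gave a quicker proof for Orlicz spaces generated by a finite Orlicz function, again through uniformly non-$\ell_1^2$ points. In [9] they showed that, for those spaces with the Luxemburg norm, the Daugavet property is equivalent to the diametral local diameter two property.

### What is new

The proof in Sections 2 and 3 replaces all three parts by one argument. If (v) fails, we choose a set $A$ and apply the Daugavet equation with the single functional $y\mapsto\int_Ay\,d\mu$. This gives a maximizing sequence for that functional which is uniformly bounded on $A$ and tends to zero almost everywhere on $A$. Such a sequence cannot exist.

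The proof uses no non-square points, octahedrality, singular functionals, interpolation spaces, or inheritance of the Daugavet property by summands. We retain one idea from [7, Theorem 4.9], which follows Chen [3]: to measure the loss in the convexity inequality for $\rho$ at a function just outside the unit ball.

Section 4 extends the equivalence from [9] to all Musielak–Orlicz spaces and both norms. This extension appears to be new. It is not needed for Theorem 1.

### Standard facts

For an Orlicz function $\varphi$, the quotient $\varphi(s)/s$ is nondecreasing on $(0,\infty)$, and $\varphi$ is continuous in the interior of the interval on which it is finite. By monotone convergence, the closed unit ball of $X$ is
$$B=\{y:\rho(y)\le1\}.$$
Write $\langle x,g\rangle=\int_\Omega xg\,d\mu$. We use two further classical facts, both also used in [7].

**(F1)** Over a non-atomic $\sigma$-finite measure, $L_1$ and $L_\infty$ have the Daugavet property. So do the $\ell_1$-sum and the $\ell_\infty$-sum of two spaces with the Daugavet property. See [11] and [12, Theorem 1].

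**(F2)** (Köthe duality.) We have $Y=\{g:\|g\|^o<\infty\}$, and $\|x\|=\sup\{\langle x,h\rangle:\|h\|^o\le1\}$ for $x\in X$.

Fact (F1) serves only to show that the spaces listed in (ii) and (iii) have the Daugavet property. A short proof of (F2) is given in the Appendix.

## 2. Two lemmas

The first lemma is a variant of the usual slice description of the Daugavet property [6, Lemma 2.2]. It lets us work in $X$ whichever of the two spaces has the property.

**Lemma 2.** *Suppose that $X$ or $Y$ has the Daugavet property. Let $x\in X$ with $\|x\|>1$, let $0\ne g\in Y$, and let $\varepsilon>0$. Then there is $y\in B$ with $\|x-y\|>2$ and $\langle y,g\rangle>\|g\|^o-\varepsilon$.*

*Proof.* We may assume $\|g\|^o=1$. Define $Ty=\langle y,g\rangle x$ on $X$ and $T'h=\langle x,h\rangle g$ on $Y$. By (F2),
$$\|I-T\|=\sup_{y\in B,\ \|h\|^o\le1}\bigl|\langle y,h\rangle-\langle y,g\rangle\langle x,h\rangle\bigr|=\|I-T'\|.\tag{1}$$
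Under either hypothesis this number is $1+\|x\|$. Choose $y_k\in B$ with $\|y_k-\alpha_kx\|\to1+\|x\|$, where $\alpha_k=\langle y_k,g\rangle$. Changing signs, we may assume $0\le\alpha_k\le1$. Since $\|y_k-\alpha_kx\|\le1+\alpha_k\|x\|$, we get $\alpha_k\to1$. Hence $\|x-y_k\|\to1+\|x\|>2$. Take $y=y_k$ with $k$ large. ∎

**Lemma 3.** *Let $\varphi$ be an Orlicz function and let $u>0$ satisfy $0<\varphi(u)<\infty$. Let $s_n$ be real numbers with $\varphi(s_n)<\infty$ and $\liminf s_n\ge0$, and suppose that*
$$d_n:=\varphi(u)+\varphi(s_n)-2\varphi\Bigl(\frac{u-s_n}{2}\Bigr)\longrightarrow0.$$
*Then $s_n\to0$ and $\varphi(u)=2\varphi(u/2)$.*

*Proof.* If $s_n\ge u$, then $2\varphi((u-s_n)/2)\le2\varphi(s_n/2)\le\varphi(s_n)$, so $d_n\ge\varphi(u)$. Therefore $s_n<u$ for large $n$. Thus $(s_n)$ is bounded and each of its cluster points $s$ lies in $[0,u]$. Drop the nonnegative term $\varphi(s_n)$ from $d_n$ and pass to the limit along a subsequence converging to $s$. This gives
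$$\varphi(u)\le2\varphi\Bigl(\frac{u-s}{2}\Bigr)\le\Bigl(1-\frac su\Bigr)\varphi(u),$$
where the second inequality is convexity. Hence $s=0$ and equality holds throughout. ∎

## 3. Proof of Theorem 1

### Each of (i) and (iv) implies (v)

Suppose that $X$ or $Y$ has the Daugavet property and that (v) fails.

**Step 1: choice of a level $u$.** For $u>0$, let $A_u$ be the set of all $t$ such that $0<M(t,u)<\infty$ and
$$2M(t,u/2)<M(t,u)\quad\text{or}\quad M(t,2u)=\infty.\tag{2}$$

Suppose that $t\notin\Omega_\infty$ belongs to no $A_u$ with $u$ rational. The set $J=\{u>0:0<M(t,u)<\infty\}$ contains $(a(t),b(t))$, so it contains a rational number. For every rational $u\in J$, both alternatives in (2) fail. Hence $M(t,u/2)=M(t,u)/2$, and both $u/2$ and $2u$ lie in $J$. By induction, $M(t,2^ku)=2^kM(t,u)$ for all $k\in\mathbb Z$. The nondecreasing function $M(t,s)/s$ is therefore constant on $(0,\infty)$.

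Since (v) fails, we can thus fix $u>0$ with $\mu(A_u)>0$.

**Step 2: test functions.** The failure of (v) also gives $\rho(b)>1$. Hence there is a measurable $z$ with $0\le z<b$ and $1<\rho(z)<\infty$. Indeed, by monotone convergence $z_k=\min\{k,(1-1/k)b\}$ satisfies $\rho(z_k)>1$ for large $k$. Since $M(t,z_k(t))$ is finite for every $t$ and $\mu$ is $\sigma$-finite, a suitable restriction $z=z_k\chi_E$ works.

For some $m\in\mathbb N$, the set $\{t\in A_u:M(t,u)+N(t,1/m)\le m\}$ has positive measure. Using non-atomicity, choose a subset $A$ of it whose measure is positive, finite and sufficiently small. Then
$$\chi_A\in Y\qquad\text{and}\qquad\rho(u\chi_A)\le1<\rho(z\chi_{\Omega\setminus A}).$$
By dominated convergence, $\theta\mapsto\rho(u\chi_A+\theta z\chi_{\Omega\setminus A})$ is continuous on $[0,1]$. The intermediate value theorem gives $x_n\in X$ with
$$x_n=u\ \text{ on }A,\qquad1<\rho(x_n)<1+2^{-n}\qquad(n\ge1).\tag{3}$$

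**Step 3: the contradiction.** Since $\|x_n\|>1$, Lemma 2 with $g=\chi_A$ gives functions $y_n$ with
$$\rho(y_n)\le1,\qquad\rho\Bigl(\frac{x_n-y_n}{2}\Bigr)>1,\qquad\int_Ay_n\,d\mu>\|\chi_A\|^o-2^{-n}.\tag{4}$$
Put
$$D_n(t)=M(t,x_n(t))+M(t,y_n(t))-2M\Bigl(t,\frac{x_n(t)-y_n(t)}{2}\Bigr).$$
By convexity, all three terms are integrable and $D_n\ge0$. The positive part $y_n^+$ lies in $B$, so $\int_Ay_n^+\,d\mu\le\|\chi_A\|^o$. Therefore (3) and (4) give
$$\int_\Omega D_n\,d\mu<2^{-n},\qquad\int_Ay_n^-\,d\mu<2^{-n}.\tag{5}$$
These bounds are summable, so $D_n\to0$ and $y_n^-\to0$ almost everywhere on $A$.

Now Lemma 3, with $\varphi=M(t,\cdot)$ and $s_n=y_n(t)$, shows that
$$y_n(t)\to0\quad\text{and}\quad M(t,u)=2M(t,u/2)\qquad\text{for almost every }t\in A.$$
By (2), it follows that $M(t,2u)=\infty$ almost everywhere on $A$. Since $\rho(y_n)<\infty$, we get $|y_n|<2u$ almost everywhere on $A$. Bounded convergence yields $\int_Ay_n\,d\mu\to0$. This contradicts (4), because $\|\chi_A\|^o>0$.

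### (v) implies (ii) and (iii)

If $\rho(b)\le1$, then $b<\infty$ almost everywhere and $B=\{y:|y|\le b\text{ a.e.}\}$. So $X=L_{\infty,v}$ and $\|g\|^o=\int_\Omega b|g|\,d\mu$. By (F2), $Y=L_{1,1/v}$.

Suppose instead that $M(t,\cdot)$ is linear on $[0,\infty)$ for almost every $t\notin\Omega_\infty$. By the definition of $N$, its slope is $w(t)$. For $t\in\Omega_\infty$ we have $0<b(t)<\infty$, and $M(t,s)$ equals $0$ for $|s|\le b(t)$ and $\infty$ otherwise. Hence
$$B=\Bigl\{y:\ |y|\le b\text{ a.e. on }\Omega_\infty,\ \ \int_{\Omega\setminus\Omega_\infty}w|y|\,d\mu\le1\Bigr\},$$
and consequently
$$\|g\|^o=\int_{\Omega_\infty}b|g|\,d\mu+\|g/w\|_{L_\infty(\Omega\setminus\Omega_\infty)}.$$
Together with (F2), this identifies $X$ and $Y$ with the direct sums in (ii) and (iii). One summand is absent if $\Omega_\infty$ or its complement is null.

### (ii) implies (i), and (iii) implies (iv)

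Multiplication by the weight identifies a weighted $L_1$ or $L_\infty$ space isometrically with the unweighted one. Both implications therefore follow from (F1). This completes the proof of Theorem 1. ∎

**Remark.** The results on interpolation spaces in [7, Theorems 3.5 and 3.7], which are ingredients of the original proof, now follow as special cases. Let $w$ be a weight on $\Omega$ and $v$ a weight on a set $\Gamma$ of positive measure. Put $M(t,s)=\infty$ if $t\in\Gamma$ and $|s|>1/v(t)$, and $M(t,s)=w(t)|s|$ otherwise. Then $X=L_{1,w}(\Omega)\cap L_{\infty,v}(\Gamma)$, and $Y$ is its Köthe dual $L_{\infty,1/w}(\Omega)+L_{1,1/v}(\Gamma)$. By (v), each has the Daugavet property exactly when $\mu(\Omega\setminus\Gamma)=0$ and $\int_\Omega w/v\,d\mu\le1$.

## 4. Rank-one projections suffice

Following Ivakhno and Kadets [4], a Banach space has *bad projections* if $\|I-P\|\ge2$ for every bounded rank-one projection $P$ on it. This is equivalent to the diametral local diameter two property [4, Theorem 1.4]. It follows from the Daugavet property, since $\|P\|\ge1$.

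**Theorem 4.** *If $L_M$ or $L_N^o$ has bad projections, then both spaces have the Daugavet property.*

*Proof.* By Theorem 1 it suffices to prove (v). Suppose that (v) fails, and take $u$, $A$ and $x_n$ from Steps 1 and 2. Those steps did not use the Daugavet property. We replace Lemma 2 by a standard perturbation of an almost norming functional (compare [4]).

Fix $n$ and put $\lambda=\|x_n\|$. By (3), $1<\lambda\le2$. Let $e=x_n/\lambda$ and $g=\lambda\chi_A/(u\mu(A))$, so that $\|e\|=\langle e,g\rangle=1$. For $0<\delta<1$, use (F2) to choose $h\in Y$ with $\langle e,h\rangle=1$ and $\|h\|^o<1+\delta^2$. Put $f=(1-\delta)h+\delta g$.

Since $\langle e,f\rangle=1$, the operators $\langle\cdot,f\rangle e$ on $X$ and $\langle e,\cdot\rangle f$ on $Y$ are projections. Identity (1) holds for this pair as well. So under either hypothesis there is $y\in B$ with
$$\alpha:=\langle y,f\rangle\ge0\qquad\text{and}\qquad\|y-\alpha e\|>2-\delta^2.$$
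It follows that $1-\delta^2<\alpha\le\|f\|^o$, and that
$$\delta\langle y,g\rangle=\alpha-(1-\delta)\langle y,h\rangle>1-\delta^2-(1-\delta)(1+\delta^2)=\delta(1-\delta)^2.$$

Let $\delta\to0$. Then $\|f\|^o\to1$ and $\alpha\to1$. Hence $\|e-y\|\to2$ and $\|e+y\|\ge(1+\alpha)/\|f\|^o\to2$. Therefore
$$\|x_n\pm y\|\ge\lambda\|e\pm y\|-(\lambda-1)\longrightarrow\lambda+1>2.$$
Taking $\delta$ small, we obtain $y_n\in B$ with
$$\|x_n\pm y_n\|>2\qquad\text{and}\qquad\int_Ay_n\,d\mu\ge u\mu(A)/4.$$

The first estimate in (5) now holds both for $y_n$ and for $-y_n$. So Lemma 3 applies to $s_n=|y_n(t)|$ for almost every $t\in A$. As in Step 3, we get $y_n\to0$ and $|y_n|<2u$ almost everywhere on $A$. Thus $\int_Ay_n\,d\mu\to0$, a contradiction. ∎

## Appendix: proof of (F2)

The argument is a special case of the conjugacy of convex integral functionals (Rockafellar [10]).

**Claim.** *If $x$ is a real measurable function with $\rho_M(x)>1$, then there is $h\ge0$ with $\rho_N(h)<\infty$ and $\int_\Omega|x|h\,d\mu>1+\rho_N(h)$.*

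Enumerate the nonnegative rationals as $q_1=0,q_2,\dots$, and put
$$m_k(t)=\max_{j\le k}\bigl(q_j|x(t)|-N(t,q_j)\bigr).$$
Since $M$ is complementary to $N$ and $N(t,\cdot)$ is nondecreasing on $[0,\infty)$, we have $0\le m_k(t)\uparrow M(t,x(t))$. Fix $k$ with $\int_\Omega m_k\,d\mu>1$. Let $h_0(t)$ be the first $q_j$ attaining the maximum. Then $h_0$ is measurable and $N(t,h_0(t))<\infty$. By $\sigma$-finiteness there is a set $E$ with $\rho_N(h_0\chi_E)<\infty$ and $\int_Em_k\,d\mu>1$. The function $h=h_0\chi_E$ proves the claim.

Young's inequality gives $\|h\|^o\le1+\rho_N(h)$ for every measurable $h$. In particular, $\|\cdot\|^o$ is finite on $L_N$. By the claim, $\|x\|>1$ implies $\int_\Omega|x|h\,d\mu>\|h\|^o$ for some $h\in L_N$. Adjusting signs and using homogeneity, we get $\|x\|\le\sup\{\langle x,h\rangle:\|h\|^o\le1\}$. The reverse inequality follows from the definition of $\|\cdot\|^o$.

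Finally, suppose that $\rho_N(g)>1$. The claim with $M$ and $N$ interchanged gives $y\ge0$ with $\rho_M(y)<\infty$ and $\int_\Omega|g|y\,d\mu>1+\rho_M(y)$. By convexity $y/(1+\rho_M(y))\in B$, so $\|g\|^o>1$. Thus $\|g\|^o\le1$ implies $\rho_N(g)\le1$, and every $g$ with $\|g\|^o<\infty$ lies in $L_N$. ∎
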